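\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator*{\essinf}{essinf}
\DeclareMathOperator{\inter}{int}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{{\mathbb{R}^d}}
\newcommand{\Sp}{{S^{d-1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\kl}{\varkappa_{\ell}}
\newcommand{\kn}{\varkappa_{n\ell}}
\newcommand{\Ups}{\Upsilon_*}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ks}{\mathscr{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\title{Doubly nonlocal Fisher--KPP equation:\\ A short proof of front propagation}
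\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkelshtein, Kondratiev and Tkachov showed that the region invaded by a solution to a doubly nonlocal Fisher--KPP equation with anisotropic kernels is asymptotically $t\Ups$, where $\Ups\subset\X$ is a convex, possibly unbounded, set. We give a short self-contained proof of their theorem. Its main step is an explicit subsolution, an exponential times a truncated paraboloid, which travels with any prescribed velocity from the interior of $\Ups$. The remaining steps need only Picard iterations, Fatou's lemma and compactness. The assumptions that the dispersal kernel is bounded and has a first moment turn out to be unnecessary.

\textbf{Keywords:} Fisher--KPP equation, nonlocal diffusion, nonlocal competition, front propagation, anisotropic kernels, subsolution

\textbf{2020 Mathematics Subject Classification:} 35K57, 35B40, 45K05
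\end{abstract}

\section{Introduction}

This paper concerns the long-time behavior of solutions to the equation
\begin{equation}\label{eq:basic}
\begin{aligned}
\partial_t u&=Fu:=\varkappa^+a^+*u-mu-u\,Gu,\\
Gu&:=\kl u+\kn\, a^-*u.
\end{aligned}
\end{equation}
The unknown is $u=u(x,t)$, $x\in\X$, $t\geq0$, and $*$ is the convolution in $x$. The kernels $a^\pm$ are probability densities on $\X$, and the constants satisfy $\varkappa^+,m>0$, $\kl,\kn\geq0$, $\varkappa^-:=\kl+\kn>0$. Solutions are classical solutions with values in $E:=L^\infty(\X)$. They are determined by their initial conditions, because $F$ is Lipschitz on bounded subsets of $E$. We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$, and
\[
k:=\varkappa^+a^+.
\]

Three assumptions are in force throughout. The first one,
\begin{equation}\label{as:1}\tag{A1}
\varkappa^+>m,
\end{equation}
provides the positive equilibrium $\theta:=(\varkappa^+-m)/\varkappa^-$. The second one,
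\begin{equation}\label{as:2}\tag{A2}
J:=k-\kn\theta a^-\geq0\quad\text{a.e.},
\end{equation}
makes the equation order-preserving on $E_\theta^+:=\{f\in E\mid 0\leq f\leq\theta\}$. The third one is a non-degeneracy condition:
\begin{equation}\label{as:3}\tag{A3}
k\geq\rho\quad\text{a.e. on $B_\delta$, for some $\rho,\delta>0$.}
\end{equation}

To describe the front, we introduce the function
\[
H(p):=\int_\X k(y)e^{p\cdot y}\,dy-m\in(-m,\infty],\qquad p\in\X.
\]
It is lower semicontinuous by Fatou's lemma, $H(0)>0$ by \eqref{as:1}, and, by \eqref{as:3},
\begin{equation}\label{eq:coercive}
H(p)+m\geq\rho\int_{B_\delta}\cosh(p\cdot y)\,dy\geq\alpha|p|^2,\qquad
\alpha:=\frac\rho2\int_{B_\delta}y_1^2\,dy.
\end{equation}
Hence, for a unit vector $\xi\in\Sp$, the quotient $H(\la\xi)/\la$ tends to $\infty$ both as $\la\to0+$ and as $\la\to\infty$, and we can set
\begin{equation}\label{eq:cstar}
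c_*(\xi):=\min_{\la>0}\frac{H(\la\xi)}{\la}\in(-\infty,\infty].
\end{equation}
This number is finite exactly when $a^+$ has an exponential moment in the direction $\xi$. In that case the minimizer, unique by strict convexity, is denoted by $\la_*(\xi)$, and we put
\[
\|f\|_\xi:=\esssup_{x\in\X}|f(x)|e^{\la_*(\xi)\,x\cdot\xi}.
\]
Finally, consider the closed convex set
\begin{equation}\label{eq:front}
\begin{aligned}
\Ups:={}&\{v\in\X\mid v\cdot\xi\leq c_*(\xi)\text{ for all }\xi\in\Sp\}\\
={}&\{v\in\X\mid p\cdot v\leq H(p)\text{ for all }p\in\X\}.
\end{aligned}
\end{equation}

\begin{theorem}[{cf.\ \cite[Theorem~1.3]{FKT}}]\label{thm:main}
Assume \eqref{as:1}--\eqref{as:3}, and let $u$ solve \eqref{eq:basic} with an initial condition $u_0\in E_\theta^+$.
\begin{enumerate}
\item Suppose that $\|u_0\|_\xi<\infty$ whenever $c_*(\xi)<\infty$. Then to each compact $\Cs\subset\X\setminus\Ups$ there correspond $\nu=\nu(\Cs)>0$ and $D=D(u_0,\Cs)>0$ with
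\begin{equation}\label{eq:to0}
\esssup_{x\in t\Cs}u(x,t)\leq De^{-\nu t},\qquad t>0.
\end{equation}
\item If, moreover, $\Ups$ is bounded, the same is true for each closed $\Cs\subset\X\setminus\Ups$.
\item Suppose that $u_0\geq\eta$ a.e.\ on $B_r(x_0)$, for some $\eta,r>0$ and $x_0\in\X$. Then, for each compact $\Cs\subset\inter\Ups$,
\begin{equation}\label{eq:totheta}
\lim_{t\to\infty}\essinf_{x\in t\Cs}u(x,t)=\theta.
\end{equation}
\end{enumerate}
\end{theorem}

No exponential moment is required in the third item. In particular, it covers the case $\Ups=\X$ of an infinite speed of propagation.

Finkelshtein, Kondratiev and Tkachov \cite{FKT} proved Theorem~\ref{thm:main} with \eqref{as:3} replaced by the stronger conditions
\begin{equation}\label{eq:old}
a^+\in L^\infty(\X),\qquad \int_\X|y|a^+(y)\,dy<\infty,\qquad J\geq\rho\ \text{ a.e. on }B_\delta.
\end{equation}
Their $c_*(\xi)$, $\la_*(\xi)$ and $\Ups$ are the same as here. They introduce a finite $c_*(\xi)$ as the least speed of a monotone traveling wave in the direction $\xi$, and, in order to state their theorem, recall from \cite{FKTspeeds} that under \eqref{as:1}, \eqref{as:2}, \eqref{eq:old} this speed is given by \eqref{eq:cstar}; see \cite[Theorem~1.1]{FKT}. This interpretation of \eqref{eq:cstar} plays no role in our proof.

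The difficult part of the theorem is its third item. In \cite{FKT}, it is deduced from Weinberger's spreading theorem for recursions \cite{Wei}. For this, Weinberger's speeds are identified with the minimal wave speeds by means of \cite{Yag}, the convergence is extended from discrete to continuous time, and a largeness condition on $u_0$ is removed by the hair-trigger effect of \cite{FT}. We need none of these steps. Instead, we check by a direct computation that
\begin{equation}\label{eq:bump}
w(x,t)=\eps\,e^{-p\cdot(x-tv)}\bigl(R^2-|x-tv|^2\bigr)_+
\end{equation}
is a subsolution for every $v\in\inter\Ups$ and a suitable $p=p(v)$, with $R$ and $\eps$ locally uniform in $v$. This keeps $u$ away from $0$ as $t\to\infty$, $x/t\to v$. On the other hand, Fatou's lemma shows that the corresponding lower limit of $u$ can only be $0$ or $\theta$.

Compactly supported subsolutions are a classical tool in this subject, see \cite{AW,Die}. The closest constructions are those for $d=1$ and a local reaction. Lutscher, Pachepsky and Lewis \cite{LPL} use an exponential times a sine, under additional conditions on the kernel. Xu, Li and Ruan \cite{XLR} use combinations of three exponentials with nearly extremal speeds, and concatenate two of them to reach the intermediate speeds. In higher dimensions, a special case of \eqref{eq:basic} was treated through viscosity solutions in \cite{PS}. For local reactions and bounded kernels with exponential moments in all directions, see the recent works \cite{GLL}, on spreading from bounded and unbounded sets, and \cite{ADR}, on the geometry of $\Ups$.

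Several other ideas below are also borrowed. The truncation of the kernel and the choice of $p(v)$ come from the lower bound in Cram\'er's theorem, see \cite[Section~2.2]{DZ}; cf.\ also the shape theorem \cite{Big} for branching random walks. The use of Fatou's lemma is a form of the fluctuation method of \cite{Thi,TZ}. The first two items are obtained essentially as in \cite{FKT}, from an exponential bound and a finite covering. Our contribution is the subsolution \eqref{eq:bump} and its verification, which treats all dimensions and all velocities at once; we are not aware of an earlier use of it.

In Section~\ref{sec:tools}, we derive the comparison principle and choose the exponent $p(v)$. Section~\ref{sec:dir} contains the upper bound in one direction. The first two items of Theorem~\ref{thm:main} are proved in Subsection~\ref{sub:0}, and the third one in Subsection~\ref{sub:theta}. No result of the cited works is used in the proofs.

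\section{Technical tools}\label{sec:tools}

\subsection{Monotone form of the equation}

Set $\La:=m+2\varkappa^-\theta$. For a Borel function $f:\X\to[0,\theta]$, we define
\begin{equation}\label{eq:N}
Nf:=\La f+Ff=J*f+\Phi(f,a^-*f),
\end{equation}
where $\Phi(z,z'):=(\La-m-\kl z)z+\kn(\theta-z)z'$. The polynomial $\Phi$ is non-decreasing in each variable on $[0,\theta]^2$, and $J\geq0$. Hence $N$ preserves order. It is also Lipschitz in the supremum norm, say with a constant $L$. Since $Nf=k*f+(\La-m-Gf)f$ and $0\leq Gf\leq\varkappa^-\theta$, we have
\begin{equation}\label{eq:Nbounds}
k*f\leq Nf\leq k*f+(\La-m)f,
\end{equation}
and, for constants $z\in[0,\theta]$,
\begin{equation}\label{eq:Nconst}
Nz=\La z+\varkappa^-z(\theta-z).
\end{equation}

Let $\Bc$ be the set of all Borel functions $\X\times[0,\infty)\to[0,\theta]$. Choose a Borel version $u_0:\X\to[0,\theta]$ of the initial condition, and put
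\begin{equation}\label{eq:T}
(\Tc w)(x,t):=e^{-\La t}u_0(x)+\int_0^te^{-\La s}(Nw)(x,t-s)\,ds,\qquad w\in\Bc.
\end{equation}
We call $w\in\Bc$ a \emph{subsolution} if, for each $x$, the function $w(x,\cdot)$ is locally Lipschitz and $\partial_tw(x,t)\leq(Fw)(x,t)$ for a.a.\ $t>0$.

\begin{lemma}\label{lem:comp}
The solution to \eqref{eq:basic} has a version $u\in\Bc$ such that $u=\Tc u$ and $\Tc^jw\to u$ pointwise, as $j\to\infty$, for every $w\in\Bc$. If $w$ is a subsolution and $w(\cdot,0)\leq u(\cdot,\tau)$ for some $\tau\geq0$, then $w(\cdot,t)\leq u(\cdot,t+\tau)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The map $\Tc$ preserves order, and $\Tc\Bc\subset\Bc$ because $N0=0$, $N\theta=\La\theta$. By induction, $|\Tc^jw-\Tc^jw'|\leq\theta(Lt)^j/j!$ for all $w,w'\in\Bc$. Thus $\Tc$ has a unique fixed point $u$, to which all sequences of iterates converge. Since $Nu$ is bounded, the identity $u=\Tc u$ shows that $t\mapsto u(\cdot,t)$ is continuous in the supremum norm. It then shows that this map is continuously differentiable, with $\partial_tu=Nu-\La u=Fu$ everywhere.

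In particular, $u(\cdot,\cdot+\tau)$ is the fixed point for the initial condition $u(\cdot,\tau)$, so it suffices to prove the second claim for $\tau=0$. Integration of $\partial_t(e^{\La t}w)\leq e^{\La t}Nw$ gives $w\leq\Tc w$, and hence $w\leq\Tc^jw\to u$.
\end{proof}

From now on, $u$ denotes this everywhere defined version. A different version of $u_0$ changes each $u(\cdot,t)$ on a null set only.

\begin{lemma}\label{lem:pos}
If $u_0\geq\eta>0$ a.e.\ on $B_r(x_0)$, then $\inf_{B_R}u(\cdot,1)>0$ for all $R>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nbounds}, the function $U:=e^{\La t}u$ satisfies $U(\cdot,t)\geq u_0+\int_0^tk*U(\cdot,s)\,ds$. By induction and \eqref{as:3}, for every $j\geq1$,
\[
U(\cdot,t)\geq\frac{t^j}{j!}\,k^{*j}*u_0\geq\eta\,\frac{(\rho t)^j}{j!}\,\ind_{B_\delta}^{*j}*\ind_{B_r(x_0)}.
\]
The last convolution is continuous, and it is positive on $B_{r+j\delta}(x_0)$. For large $j$, this ball contains $\overline{B_R}$.
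\end{proof}

\subsection{Truncated kernels}

We cut off the tail of $k$ and also keep a small fraction of $k$ in reserve. Namely, for integers $n\geq2$, let
\[
k_n:=\Bigl(1-\frac1n\Bigr)k\,\ind_{B_{n\delta}},\qquad H_n(p):=\int_\X k_n(y)e^{p\cdot y}\,dy-m.
\]
The functions $H_n$ are smooth and convex, and they increase to $H$ pointwise. By \eqref{as:3} and the computation in \eqref{eq:coercive},
\begin{equation}\label{eq:reserve}
k-k_n\geq\frac\rho n\,\ind_{B_\delta}\ \text{ a.e.},\qquad H_n(p)\geq\frac\alpha2|p|^2-m.
\end{equation}
Note that $\Ups\neq\emptyset$. Indeed, $H_n(0)>0$ for large $n$, and then, by convexity, $H(p)\geq H_n(p)\geq p\cdot\nabla H_n(0)$ for all $p$, that is, $\nabla H_n(0)\in\Ups$.

\begin{lemma}\label{lem:tilt}
For a compact $\Ks\subset\inter\Ups$, there are $n\geq2$ and $P>0$ such that, for each $v\in\Ks$, some $p\in B_P$ satisfies
\begin{equation}\label{eq:tilt}
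\nabla H_n(p)=v,\qquad H_n(p)>p\cdot v.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:reserve}, there is $P$ such that $H_n(p)-p\cdot v>H(0)\geq H_n(0)$ for all $|p|\geq P$, $v\in\Ks$ and $n\geq2$. Therefore, $p\mapsto H_n(p)-p\cdot v$ attains its minimum at a point of $B_P$, and there $\nabla H_n(p)=v$.

Next, $H(p)>p\cdot v$ for all $p\in\X$ and $v\in\Ks$. For $p=0$ this is \eqref{as:1}, and for $p\neq0$ it follows from \eqref{eq:front}, as $v+sp\in\Ups$ for small $s>0$. Hence the increasing open sets $\{(p,v)\mid H_n(p)>p\cdot v\}$ cover the compact $\overline{B_P}\times\Ks$, and one of them contains it.
\end{proof}

\section{Long-time behavior in a fixed direction}\label{sec:dir}

For $\xi\in\Sp$ with $c_*(\xi)<\infty$, consider the affine function
\[
g_\xi(x):=\la_*(\xi)\bigl(x\cdot\xi-c_*(\xi)\bigr),\qquad x\in\X.
\]

\begin{proposition}[{cf.\ \cite[Theorem~1.2]{FKT}}]\label{prop:dir}
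If $c_*(\xi)<\infty$ and $\|u_0\|_\xi<\infty$, then, for each $t>0$,
\[
u(tx,t)\leq\|u_0\|_\xi\,e^{-tg_\xi(x)}\quad\text{for a.a. }x\in\X.
\]
\end{proposition}

\begin{proof}
Let $p:=\la_*(\xi)\xi$ and $W(x,t):=\|u_0\|_\xi\,e^{tH(p)-p\cdot x}$. Choose the version of $u_0$ so that $u_0\leq W(\cdot,0)$ everywhere. Since $\partial_tW+\La W=k*W+(\La-m)W$, it follows from \eqref{eq:Nbounds} and \eqref{eq:T} that $\Tc w\leq W$ for every $w\in\Bc$ with $w\leq W$. Thus $u=\lim_j\Tc^j0\leq W$. This is the claim, because $H(p)=\la_*(\xi)c_*(\xi)$.
\end{proof}

\section{Long-time behavior in all directions}

\subsection{Convergence to \texorpdfstring{$0$}{0}}\label{sub:0}

\begin{proof}[Proof of items 1 and 2 of Theorem~\ref{thm:main}]
By \eqref{eq:front}, the open half-spaces $\{g_\xi>0\}$ with $c_*(\xi)<\infty$ cover $\X\setminus\Ups$. A non-empty compact $\Cs\subset\X\setminus\Ups$ is therefore covered by finitely many of them, with directions $\xi_i$. The function $g:=\max_ig_{\xi_i}$ is continuous and convex, $g\leq0$ on $\Ups$, and $\nu:=\min_\Cs g>0$. By Proposition~\ref{prop:dir}, with $D:=1+\max_i\|u_0\|_{\xi_i}$,
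\begin{equation}\label{eq:g}
u(tx,t)\leq De^{-\nu t}\quad\text{for a.a. }x\in\{g\geq\nu\}.
\end{equation}
This proves the first item.

Now let $\Ups\subset B_R$, and let $\Cs\subset\X\setminus\Ups$ be closed. Construct $g$, $\nu$, $D$ for the compact $(\Cs\cap\overline{B_R})\cup\partial B_R$. The convex set $\{g<\nu\}$ contains the non-empty set $\Ups\subset B_R$ and does not meet $\partial B_R$, so it lies in $B_R$. Hence $g\geq\nu$ on the whole of $\Cs$, and \eqref{eq:g} yields \eqref{eq:to0}.
\end{proof}

\subsection{Convergence to \texorpdfstring{$\theta$}{theta}}\label{sub:theta}

We begin with the main step. When \eqref{eq:bump} is inserted into the linearized equation, the kernel $k_n$ leaves a deficit which is bounded in $R$, whereas the reserve $k-k_n$ brings a gain of order $R$.

\begin{proposition}\label{prop:sub}
Let $\Ks\subset\inter\Ups$ be compact, and let $n$, $P$ and $p=p(v)$ be given by Lemma~\ref{lem:tilt}. There are $R,\eps_0>0$ such that \eqref{eq:bump} is a subsolution for all $v\in\Ks$ and $\eps\in(0,\eps_0]$.
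\end{proposition}

\begin{proof}
For $R\geq\delta$, put $q(x):=R^2-|x|^2$ and $\psi(x):=e^{-p\cdot x}q_+(x)$, so that $w(x,t)=\eps\psi(x-tv)$. Let $x\in B_R$. We have
\[
q_+(x-y)\geq q(x)+2x\cdot y-|y|^2,\qquad e^{p\cdot x}\nabla\psi(x)=-q(x)p-2x.
\]
Integrating the inequality against $k_n(y)e^{p\cdot y}\,dy$ and using \eqref{eq:tilt}, we obtain
\begin{equation}\label{eq:deficit}
\begin{aligned}
&e^{p\cdot x}\bigl(k_n*\psi-m\psi+v\cdot\nabla\psi\bigr)(x)\\
&\quad\geq\bigl(H_n(p)-p\cdot v\bigr)q(x)+2x\cdot\bigl(\nabla H_n(p)-v\bigr)
-\int_\X|y|^2k_n(y)e^{p\cdot y}\,dy\\
&\quad\geq-\varkappa^+(n\delta)^2e^{Pn\delta}=:-C_1.
\end{aligned}
\end{equation}
Next, the ball of radius $\delta/4$ centered at $\bigl(1-\frac{\delta}{2R}\bigr)x$ lies in $B_\delta(x)\cap B_{R-\delta/4}$, and therefore $q\geq\delta R/4$ on it. By \eqref{eq:reserve},
\begin{equation}\label{eq:gain}
\begin{aligned}
e^{p\cdot x}\bigl((k-k_n)*\psi\bigr)(x)
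&\geq\frac\rho n\,e^{-P\delta}\int_{B_\delta(x)}q_+(y)\,dy\\
&\geq\frac\rho n\,e^{-P\delta}\,|B_{\delta/4}|\,\frac{\delta R}4=:C_2R.
\end{aligned}
\end{equation}
The constants $C_1,C_2>0$ depend neither on $R$ nor on $v\in\Ks$. Fix $R\geq\delta$ with $C_2R\geq C_1+1$. Adding \eqref{eq:deficit} and \eqref{eq:gain}, we get
\[
k*\psi-m\psi+v\cdot\nabla\psi\geq e^{-PR}\quad\text{on }B_R.
\]

Since $0\leq\psi\leq M:=R^2e^{PR}$, we have $\psi\,G\psi\leq\varkappa^-M^2$. Choose $\eps_0>0$ with $\eps_0M\leq\theta$ and $\eps_0\varkappa^-M^2\leq e^{-PR}$. For $0<\eps\leq\eps_0$, the function $w$ is Lipschitz and belongs to $\Bc$. Wherever $w>0$,
\[
Fw-\partial_tw\geq\eps e^{-PR}-\eps^2\varkappa^-M^2\geq0.
\]
At a point with $t>0$ where $w=0$, we have $Fw=k*w\geq0$, while $\partial_tw$ vanishes if it exists, because $w$ has a minimum there.
\end{proof}

Let us say that a sequence $(x_j,t_j)$ \emph{has velocity} $v\in\X$ if $t_j\to\infty$ and $x_j/t_j\to v$. Denote by $\ell(v)\in[0,\theta]$ the infimum of $\liminf_ju(x_j,t_j)$ over all such sequences.

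\begin{lemma}\label{lem:dich}
For every $v\in\X$, either $\ell(v)=0$ or $\ell(v)=\theta$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(v)$, and let $(x_j,t_j)$ have velocity $v$. For fixed $y\in\X$ and $s\geq0$, the sequence $(x_j-y,t_j-s)$ has velocity $v$ too, so $\liminf_ju(x_j-y,t_j-s)\geq\ell$. Apply Fatou's lemma to both convolutions in \eqref{eq:N}. As $\Phi$ is continuous and non-decreasing, we get
\[
\liminf_j\,(Nu)(x_j,t_j-s)\geq N\ell,\qquad s\geq0.
\]
Since $u=\Tc u$ and $Nu\geq0$, Fatou's lemma in \eqref{eq:T} gives $\liminf_ju(x_j,t_j)\geq N\ell/\La$. The sequence was arbitrary, so $\La\ell\geq N\ell$. By \eqref{eq:Nconst}, this means that $\ell(\theta-\ell)\leq0$.
\end{proof}

\begin{proof}[Proof of item 3 of Theorem~\ref{thm:main}]
Let $v_0\in\inter\Ups$, and let $\Ks\subset\inter\Ups$ be a closed ball centered at $v_0$. Take $P$, $R$, $\eps_0$ from Proposition~\ref{prop:sub}. By Lemma~\ref{lem:pos}, there is $\eps\in(0,\eps_0]$ such that $u(\cdot,1)\geq\eps R^2e^{PR}$ on $B_R$. Then, for every $v\in\Ks$, the subsolution \eqref{eq:bump} satisfies $w(\cdot,0)\leq u(\cdot,1)$, and Lemma~\ref{lem:comp} gives
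\[
u(tv,t+1)\geq w(tv,t)=\eps R^2,\qquad v\in\Ks,\ t\geq0.
\]
If $(x_j,t_j)$ has velocity $v_0$, then $x_j/(t_j-1)\in\Ks$ for large $j$, and hence $u(x_j,t_j)\geq\eps R^2$. Thus $\ell(v_0)>0$. By Lemma~\ref{lem:dich}, $\ell=\theta$ on $\inter\Ups$.

Finally, let $\Cs\subset\inter\Ups$ be compact. Every sequence $(x_j,t_j)$ with $t_j\to\infty$ and $x_j\in t_j\Cs$ has a subsequence with a velocity in $\Cs$, and $u$ tends to $\theta$ along that subsequence. Therefore, $\inf_{x\in t\Cs}u(x,t)\to\theta$ as $t\to\infty$. Together with $u\leq\theta$, this proves \eqref{eq:totheta}.
\end{proof}

\begin{remark}
The hair-trigger effect, an ingredient of the proof in \cite{FKT}, now becomes a corollary. Let $k$ have a first moment, $\mathfrak m:=\int_\X y\,k(y)\,dy$. Then, as in \eqref{eq:coercive},
\begin{align*}
H(p)-p\cdot\mathfrak m&=H(0)+\int_\X k(y)\bigl(e^{p\cdot y}-1-p\cdot y\bigr)\,dy\\
&\geq H(0)+\alpha|p|^2\geq2\sqrt{\alpha H(0)}\,|p|,
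\end{align*}
so $\mathfrak m\in\inter\Ups$. Hence, for $u_0$ as in the third item, $u(x+t\mathfrak m,t)\to\theta$ as $t\to\infty$, locally uniformly in $x$.
\end{remark}

\end{document}
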